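\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defin}[teo]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\D}{{\cal D}}
\newcommand{\A}{{\cal A}}
\newcommand{\Val}{{\cal E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Li}{{\rm Li}_{3/2}}
\newcommand{\qed}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\title{Survival Probability of a Random Walk Among Interacting Traps:\\
the Pascal Principle and Exact Asymptotics for Symmetric Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a random walk on $\Z^d$ killed by traps that evolve as a symmetric simple exclusion process in equilibrium at density $\nu$. We prove that its annealed survival probability is $e^{-(c_1+o(1))\sqrt t}$ for $d=1$ and $e^{-(c_2+o(1))t/\log t}$ for $d=2$, and we compute both constants at every density. They depend neither on the jump rate of the walk nor on the killing rate. The reason is a Pascal principle for interacting traps: to leading order, no trajectory survives better than one that stands still. The known proofs of this principle reduce it to a single trap, which is not possible here. In the hardest case, $d=1$, we instead conjugate the dynamics by a time-dependent, translation invariant functional of the trap density, and we show that the resulting bounds are sharp. As a consequence we obtain the subexponential correction to all moments of the parabolic Anderson model with an exclusion catalyst in dimensions $1$ and $2$.
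\end{abstract}

\section{Introduction}

\subsection{Model and results}

Let $\xi=(\xi(t,x))_{t\geq0,x\in\Z^d}$ be the symmetric simple exclusion process with jump rate $\rho>0$. Thus $\xi(t,x)\in\{0,1\}$, and the values at the two ends of each edge are exchanged at rate $\rho/(2d)$. We start $\xi$ from the Bernoulli product measure $\pi_\nu$ of density $\nu\in(0,1)$, which is reversible, and regard its particles as traps. An independent simple symmetric random walk $X$ with jump rate $\kappa\geq0$ starts at the origin, and dies at rate $\gamma\in(0,\infty]$ while it shares a site with a trap. Given $\xi$, it is alive at time $t$ with probability
\[
Z^\gamma_{t,\xi}:=\E^X_0\Big[\exp\Big\{-\gamma\int_0^t\xi(s,X(s))\dd s\Big\}\Big],
\]
where $\infty\cdot0=0$. The mean $\E^\xi[Z^\gamma_{t,\xi}]$ is the {\em annealed survival probability}.

For a Poisson system of independent traps, Drewitz, G\"artner, Ram\'irez and Sun~\cite{DGRS12} found its exact rate of decay in dimensions $1$ and $2$. Their proof begins by integrating out the Poisson field, which leaves a problem about one trap. We solve the problem for exclusion traps, where there is no such reduction. With $\Li(z):=\sum_{n\geq1}z^nn^{-3/2}$, let
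\begin{equation}\label{F}
F(\nu):=\frac{\Li\big(4\nu(1-\nu)\big)}{2\sqrt\pi}+1_{\{\nu>1/2\}}\,2\sqrt{\log\frac1{4\nu(1-\nu)}}\,.
\end{equation}

\begin{teo}\label{T:annealed}{\bf [Annealed survival probability]}
Let $d\in\{1,2\}$, $\gamma\in(0,\infty]$, $\kappa\geq0$, $\rho>0$ and $\nu\in(0,1)$. As $t\to\infty$,
\[
\E^\xi[Z^\gamma_{t,\xi}]=\exp\big\{-\Psi_t(\nu)(1+o(1))\big\},\qquad
\Psi_t(\nu):=\begin{cases}F(\nu)\sqrt{2\rho t},&d=1,\\[1mm]
\displaystyle\pi\rho\,(\arcsin\sqrt\nu)^2\,\frac t{\log t},&d=2.\end{cases}
\]
\end{teo}

Despite its form, $F$ is analytic on $(0,1)$. Since $F(\nu)=\frac2{\sqrt\pi}(\nu+(\sqrt2-1)\nu^2+\cdots)$, the Poisson constants $\nu\sqrt{8\rho/\pi}$ and $\nu\pi\rho$ of~\cite{DGRS12} are the first terms of the expansions at low density.

The interaction therefore changes the constants, but they remain independent of $\kappa$ and $\gamma$. The next theorem explains why, and is the core of the paper. By a {\em path} we mean a right-continuous map $X:[0,t]\to\Z^d$ with finitely many jumps, of any size. Its survival probability is
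\[
S^\gamma_t(X):=\E^\xi\Big[\exp\Big\{-\gamma\int_0^t\xi(s,X(s))\dd s\Big\}\Big].
\]

\begin{teo}\label{T:pascal}{\bf [Pascal principle for exclusion traps]}
For all $d\geq1$, $\gamma\in(0,\infty]$, $\rho>0$ and $\nu\in(0,1)$,
\[
\log\sup_XS^\gamma_t(X)=(1+o(1))\log S^\gamma_t(0)\qquad\mbox{as }t\to\infty,
\]
where the supremum is over all paths and $0$ denotes the constant path.
\end{teo}

\noindent{\bf Remark.} For $d\geq3$ this is a direct consequence of reversibility, and for $d=2$ a refined spectral bound suffices. In $d=1$ a spectral bound loses a factor $e^{c\sqrt t}$, because opening a hole in the trap field costs as much as keeping it open. This case takes up most of the paper. We do not know whether $S_t^\gamma(X)\leq S_t^\gamma(0)$ at each finite $t$, as is true for Poisson traps.

\subsection{Relation to the parabolic Anderson model}

Let $\Delta$ be the generator of the simple symmetric random walk with jump rate $1$. For $\gamma\in(0,\infty)$, consider
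\[
\frac{\partial}{\partial t}w_\pm(t,x)=\kappa\Delta w_\pm(t,x)\pm\gamma\,\xi(t,x)\,w_\pm(t,x),\qquad w_\pm(0,\cdot)\equiv1.
\]
The particles act as traps for $w_-$ and as catalysts for $w_+$. The Feynman--Kac formula and reversibility show that $w_-(t,0)$ has the law of $Z^\gamma_{t,\xi}$.

\begin{teo}\label{T:PAM}{\bf [Moments of the solution]}
Let $d\in\{1,2\}$. For every real $r\geq1$,
\[
\log\E^\xi[w_-(t,0)^r]=-\Psi_t(\nu)(1+o(1)),\qquad
\log\E^\xi[w_+(t,0)^r]=r\gamma t-\Psi_t(1-\nu)(1+o(1)).
\]
\end{teo}

\noindent{\bf Remark.} The term $r\gamma t$ is due to G\"artner, den Hollander and Maillard~\cite{GHM07}. It says that the annealed Lyapunov exponents of $w_+$ all coincide. The second term does not depend on $r$, so $w_+$ is nevertheless intermittent, on the scale $\Psi_t$.

\subsection{Review of related results}

\subsubsection{Independent Traps}
Bray and Blythe~\cite{BB02} identified the constants for independent traps, assuming that rest is the best strategy. Moreau, Oshanin, B\'enichou and Coppey~\cite{MOBC04} proved this in discrete time and named it the Pascal principle. The continuous time version is in~\cite{DGRS12}, and~\cite{DSS14} derives it from a rearrangement inequality. For the walk conditioned to survive see~\cite{ADS17,ADS24}, for inhomogeneous Poisson fields see~\cite{J26}, and for a survey see~\cite{ADS19}. These results all use the independence of the traps.

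\subsubsection{Exclusion Traps}
Redig~\cite{R94} proved exponential decay in $d\geq3$ by spectral methods. In $d=1,2$, comparison with independent walks~\cite{A85,L92,GHM07} together with~\cite{DGRS12} gives an upper bound of the right order, but with the Poisson constant.

More is known for a target at rest. Large deviation principles for the occupation time of a site were proved by Landim~\cite{L92} for $d\neq2$, and by Chang, Landim and Lee~\cite{CLL04} for $d=2$, where the arcsine already appears. Meerson, Vilenkin and Krapivsky~\cite{MVK14} studied the survival of a resting target using macroscopic fluctuation theory~\cite{BDGJL15}. Within that theory, Grabsch, Moriya, Mallick, Sasamoto and B\'enichou~\cite{GMMSB24} found the function (\ref{F}). So we claim no novelty for the values of the constants at $\kappa=0$, although we prove them. What is new is that they bound the survival of every moving target.

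\subsubsection{Current Fluctuations}
To evaluate the constant in $d=1$ we use one exact formula, found by Derrida and Gerschenfeld~\cite{DG09} and established in greater generality by Imamura, Mallick and Sasamoto~\cite{IMS21}. The reflection which relates it to the half-line appears in the physics literature~\cite{SSJS24}. We also use the exponential tilting of Kipnis, Olla and Varadhan~\cite{KOV89} and the relative entropy method of Yau~\cite{Y91}. Conjugating a semigroup by a weight is an idea of Davies~\cite{D87}.

\subsection{Outline}
Section~\ref{S:prelim} reduces the theorems to two bounds and settles $d\geq2$. Section~\ref{S:rest} treats a target at rest in $d=1$, by means of a forward--backward parabolic system. In Section~\ref{S:pascal} we turn solutions of that system into translation invariant weights, and use these to bound the survival probability of all paths at once.

\section{Preliminaries and dimensions $d\geq2$}\label{S:prelim}

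Rescaling time only changes $\kappa$ and $\gamma$, so from now on $\rho=2d$: each edge carries a rate $1$ Poisson clock. Then $\Psi_t=2F(\nu)\sqrt t$ for $d=1$, and $\Psi_t=4\pi\Theta^2t/\log t$ for $d=2$, where $\Theta:=\arcsin\sqrt\nu$. We write $L$ for the generator of $\xi$, put $\xi_s:=\xi(s,\cdot)$ and $\chi(v):=v(1-v)$, and denote the integral of $g$ against a measure $m$ by $m[g]$. Constants $c,C$ never depend on $t$ or on the path.

\subsection{Reduction to two bounds}

For $d=1,2$ we will find radii $1\ll r_t\ll\sqrt t$ with $t/r_t^2=o(\Psi_t)$ such that
\begin{equation}\label{LB}
\P^\xi\big(\xi(s,x)=0\mbox{ for all }s\leq t,\ |x|\leq r_t\big)\geq e^{-\Psi_t(1+o(1))},
\end{equation}
and we will show that
\begin{equation}\label{UB}
\sup_XS^\gamma_t(X)\leq e^{-\Psi_t(1+o(1))}.
\end{equation}
By monotonicity it is enough to prove (\ref{UB}) for $\gamma<\infty$.
\medskip

\noindent{\bf Proof of Theorems~\ref{T:annealed}--\ref{T:PAM} for $d=1,2$, given (\ref{LB}) and (\ref{UB}).} The random walk stays within distance $r_t$ of the origin up to time $t$ with probability at least $e^{-Ct/r_t^2}$. On the event in (\ref{LB}), this number bounds $Z^\gamma_{t,\xi}$ from below. Hence for $r\geq1$,
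\[
e^{-\Psi_t(1+o(1))}\leq\E^\xi[(Z^\gamma_{t,\xi})^r]\leq\E^\xi[Z^\gamma_{t,\xi}]\leq\sup_XS_t^\gamma(X)\leq e^{-\Psi_t(1+o(1))}.
\]
Also, $S_t^\gamma(0)$ lies between the left sides of (\ref{LB}) and (\ref{UB}). Finally, $e^{-\gamma t}w_+$ solves the equation for $w_-$ with $\xi$ replaced by $1-\xi$, which is an exclusion process of density $1-\nu$.
\qed

\subsection{Estimates involving the Dirichlet form}

For an edge $b=\{x,x+e\}$, with $e$ a positive unit vector, let $\nabla_b\xi:=\xi(x+e)-\xi(x)$, and let $\xi^b$ be the configuration with these two values exchanged. For a probability measure $m$ on the configurations of a finite graph, put
\[
\D_b(m):=\frac12\sum_\xi\Big(\sqrt{m(\xi^b)}-\sqrt{m(\xi)}\Big)^2,\qquad\D(m):=\sum_b\D_b(m).
\]
If $m=f^2\pi_\nu$ with $f\geq0$, then $\D(m)=-\pi_\nu[fLf]$. We use the same notation on $\Z^d$ when $f$ is local.

Let $V$ be a local function with values in $[0,\infty]$, and let $V_x$ be its shift by $x$. Let $\lambda(V)$ be the infimum of $\D(m)+m[V]$ over probability measures $m=f^2\pi_\nu$ with $f\geq0$ local. For every path $X$ and every such $m$,
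\begin{equation}\label{spec}
\E^\xi\Big[e^{-\int_0^tV_{X(s)}(\xi_s)\dd s}\Big]\leq e^{-\lambda(V)t},\qquad
\E^\xi\Big[e^{-\int_0^tV(\xi_s)\dd s}\Big]\geq\|f\|_\infty^{-2}\,e^{-t(\D(m)+m[V])}.
\end{equation}
Indeed, the self-adjoint operator $e^{s(L-V_x)}$ on $L^2(\pi_\nu)$ has norm $e^{-\lambda(V)s}$ for every $x$, which gives the first bound. The second follows from $1\geq f/\|f\|_\infty$ and Jensen's inequality for the spectral measure of $f$.

The next lemma records two standard estimates. The second is a form of the one-block estimate.

\begin{lem}\label{L:dir}
{\rm(i)} If $g(\xi^b)=g(\xi)$ for all $\xi$, then $\D_b(m)\geq m\big[g\nabla_b\xi-\frac12g^2(\nabla_b\xi)^2\big]$. In particular $|m[\nabla_b\xi]|\leq\sqrt{2\D_b(m)}$.

\noindent{\rm(ii)} Let $B$ be a segment of $k$ sites. Let $\Phi$ be a function of $(\xi(x))_{x\in B}$, with $|\Phi|\leq2$, whose average over all permutations of the coordinates is zero. If $|w(\xi^b)-w(\xi)|\leq\delta$ for all $\xi$ and all edges $b\subset B$, then
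\[
|m[w\Phi]|\leq C_k\Big(\|w\|_\infty\Big(\sum_{b\subset B}\D_b(m)\Big)^{1/2}+\delta\Big).
\]
\end{lem}
{\bf Proof.} (i) Put $f=\sqrt{m(\xi)}$ and $\tilde f=\sqrt{m(\xi^b)}$. Then
\[
m[g\nabla_b\xi]=\frac12\sum_\xi(f-\tilde f)(f+\tilde f)g\nabla_b\xi\leq\D_b(m)+\frac18\sum_\xi(f+\tilde f)^2g^2(\nabla_b\xi)^2,
\]
and $(f+\tilde f)^2\leq2f^2+2\tilde f^2$. For the last claim, optimize over constant $g$.

(ii) $\Phi$ is the average of $\Phi-\Phi\circ\sigma$ over permutations $\sigma$. Each difference telescopes into at most $k^2$ terms $g(\xi)-g(\xi^b)$ with $|g|\leq2$ and $b\subset B$. Such a term contributes $\sum_\xi g(\xi)((mw)(\xi)-(mw)(\xi^b))$, and $\sum_\xi|m(\xi)-m(\xi^b)|\leq2\sqrt{2\D_b(m)}$.
\qed

Let $\xi^{(k)}(x)$ be the average of $\xi$ over $B=\{x,x+e,\dots,x+(k-1)e\}$, where $k\geq2$. Subtracting averages over permutations gives, for $u\in[0,1]$,
\begin{align}
\tfrac12(\nabla_b\xi)^2&=\Phi_x+\tfrac k{k-1}\chi(\xi^{(k)}(x))\ \leq\ \Phi_x+\chi(\xi^{(k)}(x))+\tfrac1k,\label{block1}\\
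(\xi(x)-u)(\xi(x+e)-u)&=\tilde\Phi_x+(\xi^{(k)}(x)-u)^2-\tfrac1{k-1}\chi(\xi^{(k)}(x)),\label{block2}
\end{align}
where $\Phi_x$ and $\tilde\Phi_x$ satisfy the hypotheses of Lemma~\ref{L:dir}(ii).

\subsection{Lower bound in dimension $2$}

{\bf Proof of (\ref{LB}) for $d=2$.} Let $r_t=\log t$ and $r_t'=\sqrt t/\log t$. Let $\vartheta(x)$ equal $0$ for $|x|\leq r_t$, equal $\Theta$ for $|x|\geq r_t'$, and be affine in $\log|x|$ in between. Let $m=f^2\pi_\nu$ be the product measure with densities $\sin^2\vartheta(x)$. Then $\log\|f\|_\infty\leq Ct/\log^2t$, and
\[
\D(m)=\sum_b\sin^2(\nabla_b\vartheta)\leq\sum_b(\nabla_b\vartheta)^2=\frac{2\pi\Theta^2(1+o(1))}{\log(r_t'/r_t)}=\frac{4\pi\Theta^2(1+o(1))}{\log t}.
\]
Apply the second bound in (\ref{spec}), with $V=\infty$ if there is a trap in $\{|x|\leq r_t\}$ and $V=0$ otherwise.
\qed

\subsection{Upper bound in dimensions $d\geq2$}

{\bf Proof of (\ref{UB}) for $d=2$.} Fix $\eps\in(0,\nu/3)$. Let $\Lambda=[-\sqrt t,\sqrt t]^2\cap\Z^2$, and let $E$ be the event that the average of $\xi$ over $\Lambda$ is less than $\nu-\eps$. By Hoeffding's inequality, $\pi_\nu(E)\leq e^{-2\eps^2t}$. Put $a=4\pi\Theta^2/(\eps\log t)$ and $V=\gamma\xi(0)+a1_E$. H\"older's inequality, (\ref{spec}) and Jensen's inequality in the time variable give, for large $t$,
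\begin{equation}\label{holder}
S_t^\gamma(X)\leq e^{-(1-\eps)\lambda(V)t}\big(1+e^{at/\eps}\pi_\nu(E)\big)^\eps\leq2e^{-(1-\eps)\lambda(V)t}.
\end{equation}

To bound $\lambda(V)$ from below, we need only consider $m$ with $\D(m)+m[V]\leq4\pi\Theta^2/\log t$. Let $u(x)=m[\xi(x)]$. Then $u(0)=o(1)$ and $m(E)\leq\eps$. So the average of $u$ over $\Lambda$ is at least $\nu-2\eps$, and $u\geq\nu-3\eps$ on a set $\Lambda'\subset\Lambda$ with $|\Lambda'|\geq\eps|\Lambda|$.

Since $\D(m)\to0$, Lemma~\ref{L:dir}(i) gives $\sup_b|\nabla_bu|=o(1)$. Use (\ref{block1}) with a fixed $k>2/\eps$, Lemma~\ref{L:dir}(ii) with $w=1$, and the concavity of $\chi$. This yields $\frac12m[(\nabla_b\xi)^2]\leq\chi(u(x))+\eps$ for all edges $b=\{x,x+e\}$, once $t$ is large. Optimizing Lemma~\ref{L:dir}(i) over constants $g$, we obtain
\[
\D_b(m)\geq\frac{(\nabla_bu)^2}{4(\chi(u(x))+\eps)}\geq(\nabla_b\vartheta)^2,\qquad
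\vartheta:=\Theta_\eps(u),\quad\Theta_\eps(v):=\int_0^v\frac{{\rm d}z}{2\sqrt{\chi(z)+2\eps}}.
\]
Let ${\cal R}(x)=\frac1\pi\log(1+|x|)+O(1)$ be the effective resistance between $0$ and $x$ in $\Z^2$. The unit current flow from $0$ to the uniform distribution on $\Lambda'$ has energy
\[
\frac1{|\Lambda'|}\sum_{y\in\Lambda'}{\cal R}(y)-\frac1{2|\Lambda'|^2}\sum_{y,z\in\Lambda'}{\cal R}(y-z)\leq\frac{\log t}{4\pi}+C_\eps.
\]
Pairing this flow with $\nabla\vartheta$ gives the average of $\vartheta$ over $\Lambda'$ minus $\vartheta(0)$. By Cauchy--Schwarz,
\[
\D(m)\geq\frac{(4\pi+o(1))\,\Theta_\eps(\nu-3\eps)^2}{\log t}.
\]
As $\eps\downarrow0$ we have $\Theta_\eps(\nu-3\eps)\uparrow\Theta$, so (\ref{UB}) follows from (\ref{holder}).
\qed

\noindent{\bf Proof of Theorem~\ref{T:pascal} for $d\geq3$.} Take $V=\gamma\xi(0)$. By (\ref{spec}), both $\sup_XS_t^\gamma(X)$ and $S_t^\gamma(0)$ equal $e^{-\lambda(V)t+o(t)}$. For local $f$, the profile $u(x)=m[\xi(x)]$ equals $\nu$ off a finite set. Lemma~\ref{L:dir}(i) and transience then give $\D(m)+m[V]\geq c(\nu-u(0))^2+\gamma u(0)$. Hence $\lambda(V)>0$.
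\qed

\section{Special case $\kappa=0$ in dimension $1$}\label{S:rest}

In the rest of the paper $d=1$, $N:=\sqrt t$, and $\nabla g(x):=g(x+1)-g(x)$. We use the stirring construction. Each site initially holds a label, which carries the value of $\xi_0$ there, and two labels are exchanged when the clock between them rings. Each label performs a simple random walk with jump rate $2$. Let $R_t$ be the number of labels that start in $\{1,2,\dots\}$ and visit $0$ by time $t$. Its law does not depend on $\nu$. In this section we prove the following.

\begin{prop}\label{P:rest}{\bf [Target at rest]}
The limit $\Lambda(\omega):=\lim_{t\to\infty}N^{-1}\log\E[(1+\omega)^{R_t}]$ exists and is analytic for $\omega>-1$. Moreover $\Lambda(-\nu)=-F(\nu)$ for all $\nu\in(0,1)$.
\end{prop}

\noindent{\bf Proof of (\ref{LB}) for $d=1$.} Take $r_t=\lfloor t^{1/3}\rfloor$. The numbers of labels that start to the left and to the right of $[-r_t,r_t]$ and enter it by time $t$ depend on disjoint sets of clocks. Each has the law of $R_t$. So the probability in (\ref{LB}) equals $(1-\nu)^{2r_t+1}\E[(1-\nu)^{R_t}]^2$, and Proposition~\ref{P:rest} applies.
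\qed

\subsection{A forward--backward system}

Let $\zeta(h):=\log(1-\nu+\nu e^h)$, so that $\zeta''=\chi(\zeta')$. Fix $\alpha,\beta\in\R$ and $\eps>0$. Fix also a smooth non-increasing function $\theta$ on $[0,\infty)$ which equals $1$ near $0$ and vanishes on $[\eps,\infty)$. For functions of $(\tau,x)\in[0,1]\times[0,\infty)$, a dot denotes $\partial_\tau$ and a prime denotes $\partial_x$. Consider
\begin{equation}\label{sys}
\begin{aligned}
-\dot p&=p''+(1-2u)p'^2,\qquad&p(\tau,0)&=\alpha,\qquad&p(1,x)&=\alpha\theta(x),\\
\dot q&=q''+(1-2u)q'^2,&q(\tau,0)&=\beta,&q(0,x)&=\beta\theta(x),
\end{aligned}
\qquad\quad u:=\zeta'(p+q).
\end{equation}
These are the equations of macroscopic fluctuation theory, in a form symmetric under time reversal. We write $u_*:=\zeta'(\alpha+\beta)$ for the boundary value of $u$.

\begin{lem}\label{L:pde}
The system (\ref{sys}) has a solution for which $p,\dot p,p',p''$ and $q,\dot q,q',q''$ are continuous and $O(e^{-x})$. If $\alpha,\beta<0$, then $p',q'\geq0$, and $p'+q'>0$ for $x>0$.
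\end{lem}
{\bf Proof.} Choose $K$ so large that $\varpi(z):=\log(1+Kz)$ is a modulus of continuity for $\alpha\theta$ and $\beta\theta$. Let $A,B$ be bounded by $K$ and uniformly H\"older continuous of exponent $1/2$ in the parabolic metric. Consider the linear equations
\[
-\dot p=p''+Ap',\qquad\dot q=q''+Bq',
\]
with the data in (\ref{sys}), which are compatible at the corners. We use two facts from the linear theory~\cite[Ch.~IV, \S5 and \S\S9--10]{LSU68}. First, there are unique bounded classical solutions, and the Schauder estimates for $e^xp$ and $e^xq$ give the stated regularity and decay. Second, by the $L^r$ estimates, the H\"older norms of $p,q,p',q'$ are bounded in terms of $K$ and the data alone.

Let $T$ denote truncation to $[-K,K]$. For a suitable $K'$, the map
\[
(A,B)\mapsto\big((1-2u)T(p'),\,(1-2u)T(q')\big)
\]
therefore preserves the set of pairs bounded by $K$ with H\"older seminorm at most $K'$. This set is convex, and compact for locally uniform convergence. The map is continuous, by the Schauder estimates and uniqueness. Hence it has a fixed point.

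We show that $|q'|\leq K$ at the fixed point. Suppose that, for some sign $\sigma$ and some $\delta>0$, the function
\[
\sigma\big(q(\tau,x)-q(\tau,y)\big)-\varpi(x-y)-\delta\tau,\qquad x\geq y\geq0,
\]
takes a positive value. By the decay of $q$, it attains its maximum, at a point with $\tau>0$ and $x>y$. There $\sigma q'(\tau,x)=\varpi'$ and $\sigma q''(\tau,x)\leq\varpi''$. Since $|Bq'|\leq q'^2$, we get $\sigma\dot q(\tau,x)\leq\varpi''+\varpi'^2=0$. Likewise $-\sigma\dot q(\tau,y)\leq0$ if $y>0$, while $\dot q(\tau,0)=0$. So the $\tau$-derivative at the maximum is at most $-\delta$, which is impossible. Thus $|q'|\leq\varpi'(0)=K$. The same holds for $p$ by time reversal. The truncation is therefore inactive, and (\ref{sys}) holds.

If $\beta<0$, then $\beta\leq q\leq0$ by the maximum principle. The same argument, applied to $q(\tau,y)-q(\tau,x)-\delta\tau$, gives $q'\geq0$. Now $w=q'$ is a weak solution of $\dot w=(w'+Bw)'$ with $\int w\dd x=-\beta>0$ at all times. By the parabolic Harnack inequality~\cite{AS67}, $q'>0$ for $\tau,x>0$. Similarly $p'>0$ for $\tau<1$ and $x>0$ if $\alpha<0$.
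\qed

\subsection{Generating functions}

For a solution from Lemma~\ref{L:pde}, define
\begin{equation}\label{action}
a(\tau):=u_*\,p'(\tau,0)+\int_0^\infty u^2p'^2\dd x,\qquad
\A:=\int_0^\infty\zeta(p+q)(0,x)\dd x+\int_0^1a(\tau)\dd\tau.
\end{equation}
Let $Q_t$ be the net number of traps that cross from $1$ to $0$ up to time $t$ in the process on $\Z$.

\begin{lem}\label{L:gen}
{\rm(i)} Let $1+\omega=e^{\zeta(\alpha)+\zeta(\beta)-\zeta(\alpha+\beta)}$. Every limit point of $N^{-1}\log\E[(1+\omega)^{R_t}]$ lies within $(|\alpha|+|\beta|)\eps$ of $\A$.

\noindent{\rm(ii)} If $\nu=1/2$ and $\beta=-\alpha$, every limit point of $N^{-1}\log\E[e^{2\alpha Q_t}]$ lies within $4|\alpha|\eps$ of $2\A$.
\end{lem}
{\bf Proof.} We may delete all sites with $|x|>t^2$. This changes $R_t$ or $Q_t$ only if about $t^2$ consecutive clocks ring in order before time $t$, which has probability at most $e^{-t^2}$ for large $t$. Both $R_t$ and $|Q_t|$ are bounded by the number of rings on $\{0,1\}$. So the expectations change by at most $e^{Ct-t^2/2}$, while they are at least $e^{-t}$.
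\medskip

\noindent{\em Step 1: tilting.} For (i), run the process on $\{1,\dots,\lfloor t^2\rfloor\}$ from $\pi_\nu$. At each ring of $\{0,1\}$, replace the label at $1$ by a fresh label carrying an independent Bernoulli$(u_*)$ value. In this proof $L$ is the generator of that process, which is reversible for $\pi_{u_*}$. At time $t$, exactly $R_t$ original labels have been replaced by fresh ones. Since $e^{\zeta(\alpha)}(1-u_*+u_*e^{-\alpha})=1+\omega$,
\[
\E\Big[\exp\Big\{\alpha\sum_x(\xi_0(x)-\xi_t(x))\Big\}\Big]=\E[(1+\omega)^{R_t}].
\]
For a function $w$ of $(\tau,x)$ write $\hat w_s(x):=w(s/t,x/N)$. Put
\[
\psi_s(\xi):=\exp\Big\{\sum_x(\hat p_s(x)-\alpha)\xi(x)\Big\},\qquad
\varphi_s(\xi):=\exp\Big\{\sum_x(\hat q_s(x)-\beta)\xi(x)\Big\},
\]
and ${\cal Z}:=\E[\exp\{\sum_x(\hat q_0(x)+\alpha)\xi_0(x)\}\,\psi_t(\xi_t)]$. The exponents in ${\cal Z}$ and in the previous expectation differ by at most $(|\alpha|+|\beta|)\eps N$. So we must show that $\log{\cal Z}=N\A+o(N)$.

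Let $\mu_s$ be the product measure with densities $\hat u_s(x)$. It is proportional to $\psi_s\varphi_s\pi_{u_*}$. Let $\tilde\E$ refer to the process started from $\mu_0$ in which the rate of each transition $\xi\to\xi'$ is multiplied by $\psi_s(\xi')/\psi_s(\xi)$, and let $\tilde L_s$ be its generator. Girsanov's formula gives
\begin{equation}\label{gir}
{\cal Z}=\exp\Big\{\sum_x\zeta(\hat p_0(x)+\hat q_0(x))\Big\}\,\tilde\E\Big[e^{\int_0^tU_s(\xi_s)\dd s}\Big],\qquad U_s:=\psi_s^{-1}(\partial_s+L)\psi_s.
\end{equation}
The edge $\{x,x+1\}$ contributes $e^{-\nabla\xi(x)\nabla\hat p_s(x)}-1$ to $U_s$, where for $x=0$ we average over a Bernoulli$(u_*)$ variable $\xi(0)$. Expanding to second order, summing by parts and using (\ref{sys}), we find
\[
U_s=N^{-1}u_*\,p'(s/t,0)+N^{-2}\sum_xp'(s/t,x/N)^2\Big(\tfrac12(\nabla\xi(x))^2-(1-2\hat u_s(x))\xi(x)\Big)+o(N^{-1}),
\]
uniformly in $s$ and $\xi$. For any number $u$,
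\[
\tfrac12(\nabla\xi(x))^2-(1-2u)\xi(x)=u^2-(\xi(x)-u)(\xi(x+1)-u)+(\tfrac12-u)\nabla\xi(x).
\]
The last term contributes $O(N^{-2})$ after another summation by parts. Hence
\begin{equation}\label{U}
U_s=N^{-1}a(s/t)-\Gamma_s[p'^2]+o(N^{-1}),
\end{equation}
where, for $w=O(e^{-x})$,
\[
\Gamma_s[w]:=N^{-2}\sum_x\hat w_s(x)\big(\xi(x)-\hat u_s(x)\big)\big(\xi(x+1)-\hat u_s(x)\big).
\]
By (\ref{gir}) and (\ref{U}), it remains to prove
\begin{equation}\label{goal}
\log\tilde\E\Big[\exp\Big\{-\int_0^t\Gamma_s[p'^2](\xi_s)\dd s\Big\}\Big]=o(N).
\end{equation}

\noindent{\em Step 2: lower bound in (\ref{goal}).} Let $J_s:=(\mu_s\tilde L_s-\partial_s\mu_s)/\mu_s$. By reversibility, $J_s$ equals $\varphi_s^{-1}(L-\partial_s)\varphi_s-U_s$ up to a term independent of $\xi$. The computation leading to (\ref{U}) applies equally to $\varphi_s$. Since $J_s$ and $\Gamma_s[w]$ have mean zero under $\mu_s$,
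\begin{equation}\label{J}
J_s=\Gamma_s[p'^2-q'^2]+o(N^{-1}),\qquad\mbox{and so }|J_s|\leq C/N.
\end{equation}
Let $I_s(f):=\mu_s[\tilde L_s(f^2)-2f\tilde L_sf]\geq0$. For large $t$ the tilted exchange rates are at least $1/2$, and an exchange at $x$ changes $\mu_s$ by a factor $1+O(N^{-1}e^{-x/N})$. Therefore
\begin{equation}\label{ID}
I_s(f)\geq\tfrac12\D(f^2\mu_s)-C/N\qquad\mbox{if }f\geq0\mbox{ and }\mu_s[f^2]=1.
\end{equation}

Let $m_s=f_s^2\mu_s$ be the law of the tilted process at time $s$, and let ${\cal H}(s):=m_s[\log f_s^2]\geq0$. Then ${\cal H}(0)=0$. The inequality $y\log(z/y)\leq z-y-(\sqrt z-\sqrt y)^2$ gives Yau's bound
\begin{equation}\label{yau}
\frac{\rm d}{{\rm d}s}{\cal H}(s)\leq m_s[J_s]-I_s(f_s).
\end{equation}
With (\ref{J}) and (\ref{ID}), this shows that $\int_0^t\D(m_s)\dd s\leq CN$.

Now insert (\ref{block2}) into $\Gamma_s[w]$. Below, $C$ does not depend on $k$. The third term of (\ref{block2}) contributes at most $C/(kN)$. For the first term, Lemma~\ref{L:dir}(ii) and Cauchy--Schwarz give, for any $m$,
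\begin{equation}\label{oneblock}
\Big|N^{-2}\sum_x\hat w_s(x)\,m[\tilde\Phi_x]\Big|\leq C_kN^{-3/2}\sqrt{\D(m)}.
\end{equation}
For $m=m_s$, the time integral of this is $O(1)$. For the second term, put $Y_x:=\xi^{(k)}(x)-\mu_s[\xi^{(k)}(x)]$, which differs from $\xi^{(k)}(x)-\hat u_s(x)$ by $O(k/N)$. Hoeffding's bound gives $\mu_s[e^{kY_x^2}]\leq\sqrt2$. The entropy inequality, and H\"older's inequality over the residues of $x$ modulo $k$, then yield
\[
m_s\Big[\sum_xe^{-x/N}Y_x^2\Big]\leq{\cal H}(s)+\frac1k\sum_x\log\mu_s\big[\exp\{ke^{-x/N}Y_x^2\}\big]\leq{\cal H}(s)+\frac{CN}k.
\]
Altogether, for $s'\leq t$,
\begin{equation}\label{gron}
\int_0^{s'}\big|m_s[\Gamma_s[w]]\big|\dd s\leq\frac Ct\int_0^{s'}{\cal H}(s)\dd s+\frac{CN}k+o(N).
\end{equation}
By (\ref{J}), (\ref{yau}) and Gronwall's lemma, $\sup_s{\cal H}(s)\leq CN/k+o(N)$. As $k$ is arbitrary, the left side of (\ref{gron}) is $o(N)$. Jensen's inequality now gives the lower bound in (\ref{goal}).
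\medskip

\noindent{\em Step 3: upper bound in (\ref{goal}).} The square in (\ref{block2}) has a favourable sign, so
\[
-\Gamma_s[p'^2]\leq V_s+\frac C{kN},\qquad V_s:=-N^{-2}\sum_xp'(s/t,x/N)^2\,\tilde\Phi_x.
\]
For $K\geq1$, let $g_s$ be the density with respect to $\mu_s$ of the measure $\tilde\E[e^{K\int_0^sV};\,\xi_s\in\cdot\,]$. Put $m=g_s^2\mu_s/\mu_s[g_s^2]$. Differentiating, and using (\ref{J}), (\ref{ID}) and (\ref{oneblock}), we get
\[
\frac{\rm d}{{\rm d}s}\log\mu_s[g_s^2]=m[J_s+2KV_s]-\frac{I_s(g_s)}{\mu_s[g_s^2]}\leq\frac CN+C_kKN^{-3/2}\sqrt{\D(m)}-\frac12\D(m)\leq\frac CN+\frac{C_k'K^2}{N^3}.
\]
Hence $\tilde\E[e^{K\int_0^tV}]=\mu_t[g_t]\leq e^{CN+o(N)}$, with $C$ independent of $K$. By Jensen's inequality, the left side of (\ref{goal}) is at most $CN/K+CN/k+o(N)$. This proves (i).
\medskip

\noindent{\em Step 4: the whole line.} In (ii) we have $u_*=1/2$. Extend the solution by
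\[
p(\tau,-x)=2\alpha-p(\tau,x),\qquad q(\tau,-x)=2\beta-q(\tau,x),
\]
so that $u(\tau,-x)=1-u(\tau,x)$. By (\ref{sys}), $p''=q''=0$ at $x=0$. The extension is therefore a classical solution on $[0,1]\times\R$. Steps 1--3 apply on $[-t^2,t^2]$, with the replacement of labels omitted and $e^{-|x|}$ in place of $e^{-x}$. They show that $N^{-1}\log{\cal Z}$ converges to
\[
\A':=\int_\R\zeta(p+q)(0,x)\dd x+\int_0^1\!\!\int_\R u^2p'^2\dd x\dd\tau.
\]
The exponent in ${\cal Z}$ is now within $4|\alpha|\eps N+O(1)$ of $2\alpha Q_t$. To compute $\A'$, use $\zeta(-h)=\zeta(h)-h$, $(1-u)^2=u^2+(1-2u)$, and
\[
\int_0^1\!\!\int_0^\infty(1-2u)p'^2\dd x\dd\tau=\int_0^\infty\big(p(0,x)-p(1,x)\big)\dd x+\int_0^1p'(\tau,0)\dd\tau.
\]
Since $p(1,\cdot)=-q(0,\cdot)$, the result is $\A'=2\A$.
\qed

\subsection{Identification of the constant}

We quote two results. The first is from~\cite{DG09,IMS21}: at density $\nu=1/2$, for all real $\lambda$ near $0$,
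\begin{equation}\label{DG}
\lim_{t\to\infty}t^{-1/2}\log\E[e^{\lambda Q_t}]=-\pi^{-1/2}\,\Li\big(-\sinh^2(\lambda/2)\big).
\end{equation}
For the second, call a polynomial {\em stable} if it does not vanish when all its variables have positive imaginary part. Borcea, Br\"and\'en and Liggett~\cite{BBL09} proved that if a multi-affine polynomial $P$ is stable, then so is every convex combination of $P$ and of $P$ with two given variables exchanged.
\medskip

\noindent{\bf Proof of Proposition~\ref{P:rest}.} Apply Lemma~\ref{L:gen} with $\nu=1/2$ and $\beta=-\alpha$. Then $\omega=\sinh^2(\alpha/2)$ and $\sinh^2\alpha=4\omega(1+\omega)$. Compare (i) with (ii) and (\ref{DG}), and let $\eps\downarrow0$. We see that for small $\omega>0$ the limit exists, and
\begin{equation}\label{small}
\Lambda(\omega)=-\frac1{2\sqrt\pi}\Li\big(-4\omega(1+\omega)\big).
\end{equation}

Next consider the set of sites holding fresh labels in Step~1 above. It is initially empty, and has $R_t$ elements at time $t$. We claim that its generating polynomial is stable. The semigroup of an interior edge preserves stability, by the quoted result. So does that of the boundary edge: it acts by multiplying by a new variable $z_0$, exchanging $z_0$ and $z_1$ with some probability, and setting $z_0=1$. The claim follows from Trotter's formula and Hurwitz's theorem.

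Thus $\E[z^{R_t}]$ has only real zeros, and $\E[(1+\omega)^{R_t}]=\prod_i(1+a_i\omega)$, where $a_i\in[0,1]$ and $\sum_ia_i=\E[R_t]\leq CN$. The functions $N^{-1}\sum_i\log(1+a_i\omega)$ are analytic and locally uniformly bounded on ${\mathbb C}\setminus(-\infty,-1]$. By Vitali's theorem they converge there, to the analytic continuation of (\ref{small}).

It remains to check that $F$ is real analytic on $(0,1)$. Put $y=-\log(4\nu(1-\nu))=-\log(1-(1-2\nu)^2)$. The function $\sigma(\nu):={\rm sign}(1-2\nu)\sqrt y$ is analytic on $(0,1)$. By the classical expansion of the polylogarithm at $1$, the function $\phi(y):=\Li(e^{-y})+2\sqrt{\pi y}$ is analytic in a neighbourhood of $[0,\infty)$. Finally, (\ref{F}) reads $F(\nu)=\phi(y)/(2\sqrt\pi)-\sigma(\nu)$.
\qed

\section{Upper bound in dimension $1$: the Pascal principle}\label{S:pascal}

In this section we prove (\ref{UB}) for $d=1$. Let $H(v):=v\log\frac v\nu+(1-v)\log\frac{1-v}{1-\nu}$, so that $H''=1/\chi$. Subscripts on $G$ denote partial derivatives.

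\begin{defin}{\bf [Calibration]}
A calibration is a function $G(\tau,v)$ on $[0,1]^2$, with $G_\tau$, $G_v$ and $G_{vv}$ continuous, such that
\[
G(\tau,\nu)=G_v(\tau,\nu)=0,\qquad2\chi|G_{vv}|<1,\qquad G_\tau\geq0,\qquad G_\tau>0\mbox{ for }v<\nu.
\]
Its value is
\[
\Val(G):=\int_0^1\!\!\int_0^\nu2\sqrt{G_\tau\Big(\frac1{4\chi}-\chi G_{vv}^2\Big)}\dd v\dd\tau.
\]
\end{defin}

The first two conditions imply $|G|\leq H/2$. The bound (\ref{UB}) follows from the next two propositions.

\begin{prop}\label{P:exist}{\bf [Calibrations are sharp]} We have $\sup_G\Val(G)\geq F(\nu)$.
\end{prop}

\begin{prop}\label{P:bound}{\bf [Calibrations bound every path]} For every calibration $G$ and every $\gamma\in(0,\infty)$,
\[
\limsup_{t\to\infty}N^{-1}\log\sup_XS_t^\gamma(X)\leq-2\Val(G).
\]
\end{prop}

\noindent{\bf Remark.} The following formal computation motivates the definition, and is not used in the proofs. A macroscopic density $u$ with current $j$, where $\dot u+j'=0$, has the large deviation cost
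\[
\frac12\int\big(H(u(0,x))+H(u(1,x))\big)\dd x+\iint\frac{j^2+u'^2}{4\chi(u)}\dd x\dd\tau.
\]
The first term is at least $\int_0^1\frac{\rm d}{{\rm d}\tau}\int G(\tau,u)\dd x\dd\tau=\iint(G_\tau+G_{vv}u'j)$. Minimizing over $j$ pointwise leaves $\iint(G_\tau+(\frac1{4\chi}-\chi G_{vv}^2)u'^2)$. Survival forces $u(\tau,\cdot)$ to descend from $\nu$ to $0$ and to return. By the inequality between arithmetic and geometric means, as in the Modica--Mortola bound for an interface, the cost is then at least $2\Val(G)$. The position of the zero of $u$ plays no role.

\subsection{Construction of calibrations}

{\bf Proof of Proposition~\ref{P:exist}.} Take the solution of Lemma~\ref{L:pde} with $\alpha=\beta=-M<0$, and write $\chi$ for $\chi(u)$. From $u'=\chi(p'+q')$, $\dot u=\chi(\dot p+\dot q)$ and (\ref{sys}), we get
\begin{equation}\label{key}
\dot up'-u'\dot p=u'\dot q-\dot uq'=\chi\,(p'\dot q-q'\dot p)=(\chi p'q')'.
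\end{equation}

For each $\tau$, the map $u(\tau,\cdot)$ increases strictly from $u_*$ to $\nu$. So we can define $G$ by
\[
G_v(\tau,u(\tau,x)):=\tfrac12(q-p)(\tau,x),\qquad G_v(\tau,v):=0\ \mbox{ for }v\notin(u_*,\nu),\qquad G(\tau,\nu):=0.
\]
The function $G_v$ is continuous, because $q-p$ vanishes at $x=0$ and at infinity. For $v\in(u_*,\nu)$, differentiation in $x$ and $\tau$ and (\ref{key}) give
\[
G_{vv}=\frac{q'-p'}{2\chi\,(p'+q')},\qquad
u'G_{v\tau}=\tfrac12u'(\dot q-\dot p)-\tfrac12\dot u(q'-p')=(\chi p'q')'.
\]
The first identity shows that $2\chi|G_{vv}|\leq1$. Integrating the second from $x=\infty$ gives $G_\tau(\tau,u(\tau,x))=\chi p'q'$. Since $G$ is constant in $v$ on either side of $(u_*,\nu)$, the derivative $G_\tau$ is continuous and non-negative everywhere. The substitution $v=u(\tau,x)$ now yields
\begin{equation}\label{val}
\int_0^1\!\!\int_{u_*}^\nu2\sqrt{G_\tau\Big(\frac1{4\chi}-\chi G_{vv}^2\Big)}\dd v\dd\tau=2\int_0^1\!\!\int_0^\infty\chi p'q'\dd x\dd\tau=:\Val_0.
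\end{equation}

To obtain continuity of $G_{vv}$ and the strict inequalities, let
\[
G^\delta(\tau,v):=\frac{1-\sqrt\delta}\delta\int_0^\delta G(\tau,v+z)\dd z+\delta\tau(v-\nu)^2.
\]
Since $\chi$ is bounded below on $[u_*,\nu]$, we have $2\chi|G^\delta_{vv}|\leq(1-\sqrt\delta)(1+C\delta)+\delta$. Hence $G^\delta$ is a calibration for small $\delta>0$. By Fatou's lemma and (\ref{val}), $\liminf_{\delta\downarrow0}\Val(G^\delta)\geq\Val_0$.

It remains to compare $\Val_0$ with the quantity $\A$ in (\ref{action}). By (\ref{key}), $\partial_\tau(up')=\partial_x(u\dot p+\chi p'q')$ in the sense of distributions. By (\ref{sys}) and an integration by parts,
\[
\int_0^\infty u\dot p\dd x=a(\tau)+\int_0^\infty\chi p'q'\dd x.
\]
Multiplying the former identity by $x$ and integrating, we obtain
\[
\Big[\int_0^\infty xup'\dd x\Big]_{\tau=0}^{\tau=1}=-\int_0^1a(\tau)\dd\tau-\Val_0.
\]
Moreover $\int_0^\infty\zeta(p+q)\dd x=-\int_0^\infty xu(p'+q')\dd x$. Therefore
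\[
\A=-\Val_0-\int_0^\infty x\,(uq')(0,x)\dd x-\int_0^\infty x\,(up')(1,x)\dd x\geq-\Val_0-2M\eps.
\]
By Lemma~\ref{L:gen}(i), $\Val_0\geq-\Lambda(\omega_M)-4M\eps$, where $1+\omega_M=e^{2\zeta(-M)-\zeta(-2M)}$. Let $\eps\downarrow0$ and then $M\uparrow\infty$. Since $\omega_M\to-\nu$, Proposition~\ref{P:rest} completes the proof.
\qed

\subsection{A weighted $L^2$ estimate on the torus}

Fix a calibration $G$ and $\gamma\in(0,\infty)$. For a new small parameter $\eps>0$, put
\[
A(\tau,v):=\frac{1-2\eps}{4(\chi+\eps)}-(\chi+\eps)(G_{vv}^2+\eps),\qquad K:=2\sqrt{AG_\tau},\qquad e_\eps(\tau):=2\int_0^{\nu-\eps}K(\tau,v)\dd v.
\]
Since $G_{vv}$ is bounded and $\max2\chi|G_{vv}|<1$, we have $A>0$ when $\eps$ is small. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{\eps\downarrow0}\int_0^1e_\eps(\tau)\dd\tau\geq2\Val(G).
\end{equation}
Let $\ell$ be an odd integer with $\ell\sim t^{0.45}$, and let $n$ be a multiple of $\ell$ with $n\sim4t^{0.8}$. These choices ensure that
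\begin{equation}\label{scales}
\ell\ll N\ll n,\qquad n\ell^{-3}\ll N^{-1},\qquad n\ell^{-1}\log\ell\ll N.
\end{equation}
Constants may now depend on $G$ and $\eps$.

\begin{lem}\label{L:torus}
Let $\xi$ be the exclusion process on $\Z/n\Z$, started from $\pi_\nu$. Uniformly over paths $X$ and finite unions of intervals $I\subset[0,t]$,
\[
\log\E\Big[\exp\Big\{-\gamma\int_I\xi(s,X(s))\dd s\Big\}\Big]\leq-N^{-1}\int_Ie_\eps(s/t)\dd s+o(N).
\]
\end{lem}
{\bf Proof.} {\em Step 1: the weight.} Let $\iota$ be the threefold convolution of the uniform distribution on the $\ell$ sites centred at $0$. It is symmetric, is supported in $[-2\ell,2\ell]$, and satisfies $|\nabla^j\iota|\leq C\ell^{-1-j}$ for $j=0,1,2$. Put $v:=\iota*\xi$. Then $|\nabla v|\leq C/\ell$. One exchange changes $v$ by $O(\ell^{-2})$ and $\nabla v$ by $O(\ell^{-3})$, and does so at $O(\ell)$ sites. Define
\[
W_s(\xi):=\sum_yG(s/t,v(y)).
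\]

Write $\|\cdot\|$ for the norm of $L^2(\pi_\nu)$. By convexity, $2|W_s|\leq\sum_yH(v(y))\leq\sum_yH(\xi^{(\ell)}(y))$. The average $\xi^{(\ell)}(0)$ takes each of its $\ell+1$ values $z$ with probability at most $e^{-\ell H(z)}$. H\"older's inequality over the residues of $y$ modulo $\ell$ thus gives
\begin{equation}\label{ends}
\|e^{\pm W_s}\|^2\leq(\ell+1)^{n/\ell}=e^{o(N)}.
\end{equation}

Let $V_s:=\gamma1_I(s)\xi(X(s))$, and let $z_s$ solve $\partial_sz_s=(L-V_s)z_s$ with $z_0=1$. By reversibility, the expectation in the lemma is $\pi_\nu[z_t]$. With $f_s:=e^{-W_s}z_s$, it is at most $\|e^{W_t}\|\,\|f_t\|$. Moreover $\|f_0\|=\|e^{-W_0}\|$, and
\[
\frac{\rm d}{{\rm d}s}\log\|f_s\|=-{\cal Q}_s(f_s/\|f_s\|),\qquad
{\cal Q}_s(f):=-\pi_\nu\big[fe^{-W_s}L(e^{W_s}f)\big]+\pi_\nu\big[f^2(\partial_sW_s+V_s)\big].
\]
By (\ref{ends}) it suffices to prove that, uniformly in $s$, $X$ and $f\geq0$ with $\|f\|=1$,
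\begin{equation}\label{static}
{\cal Q}_s(f)\geq N^{-1}\big(1_I(s)\,e_\eps(s/t)-o(1)\big).
\end{equation}
Fix $s$ and $f$, put $m=f^2\pi_\nu$ and $\D=\D(m)$, and drop the time from the notation.
\medskip

\noindent{\em Step 2: the cost of conjugation.} Write $\xi^x$ for $\xi^{\{x,x+1\}}$. Symmetrizing in $\xi$ and $\xi^x$, and using $2f(\xi)f(\xi^x)\leq f(\xi)^2+f(\xi^x)^2$, we obtain
\[
-\pi_\nu\big[fe^{-W}L(e^Wf)\big]\geq\D-\sum_xm\big[\cosh(W(\xi^x)-W(\xi))-1\big].
\]
Let $g(y):=G_v(v(y+1))-G_v(v(y))=O(\ell^{-1})$. By Taylor's formula,
\[
W(\xi^x)-W(\xi)=-\nabla\xi(x)\,(\iota*g)(x)+O(\ell^{-3}).
\]
Put $\sigma:=\frac12\iota*(\nabla\xi)^2$. Since $(\iota*g)^2\leq\iota*g^2$, it follows that
\begin{equation}\label{davies}
-\pi_\nu\big[fe^{-W}L(e^Wf)\big]\geq\D-m\Big[\sum_y\sigma g^2\Big]-Cn\ell^{-3}.
\end{equation}

\noindent{\em Step 3: the Dirichlet form.} Let $h:=\nabla v/(2(\chi(v)+\eps))$. This is $O(\ell^{-1})$, and changes by $O(\ell^{-3})$ under an exchange. Apply Lemma~\ref{L:dir}(i) at the edge $\{x,x+1\}$, using as test function the mean of the values of $(\iota*h)(x)$ at $\xi$ and at $\xi^x$. Summing over $x$ gives
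\begin{equation}\label{fisher}
\D\geq m\Big[\sum_y(h\nabla v-\sigma h^2)\Big]-Cn\ell^{-3}.
\end{equation}

We now replace $\sigma$ by $\chi(v)+\eps$. Let $B:=(1-2\eps)h^2+g^2$ and $w:=\iota*B$. Then $0\leq w\leq C\ell^{-2}$, and $w$ changes by $O(\ell^{-3})$ under an exchange. Fix $k>2/\eps$ and insert (\ref{block1}) into $\sum_y\sigma B=\sum_x\frac12(\nabla\xi)^2w$. By concavity,
\[
\iota*\chi(\xi^{(k)})\leq\chi(\iota*\xi^{(k)})\leq\chi(v)+Ck/\ell.
\]
By Lemma~\ref{L:dir}(ii) and Cauchy--Schwarz,
\[
\sum_xm[w(x)\Phi_x]\leq C\big(\ell^{-2}\sqrt{n\D}+n\ell^{-3}\big)\leq\eps\D+Cn\ell^{-3}.
\]
So for large $t$,
\begin{equation}\label{repl}
m\Big[\sum_y\sigma B\Big]\leq m\Big[\sum_y(\chi(v)+\eps)B\Big]+\eps\D+Cn\ell^{-3}.
\end{equation}

In (\ref{davies}), keep $2\eps\D$, bound $(1-2\eps)\D$ by (\ref{fisher}), and then use (\ref{repl}). The uniform continuity of $G_{vv}$ gives $g^2\leq(G_{vv}(v)^2+\eps)(\nabla v)^2$ for large $t$. With (\ref{scales}), we arrive at
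\begin{equation}\label{main}
{\cal Q}(f)\geq\eps\D+m[V]+m[\Sigma]-o(N^{-1}),\qquad
\Sigma:=\sum_y\Big(A(v(y))(\nabla v(y))^2+N^{-2}G_\tau(v(y))\Big).
\end{equation}
Since $\Sigma\geq0$, this proves (\ref{static}) for $s\notin I$.
\medskip

\noindent{\em Step 4: the cost of a hole.} Let $s\in I$ and $x=X(s)$. We claim that for every configuration,
\begin{equation}\label{hole}
\Sigma\geq N^{-1}\big(e_\eps-Cv(x)-o(1)\big).
\end{equation}
If $\max_yv(y)<\nu-\eps$, then $\Sigma\geq cnN^{-2}\gg N^{-1}$, because $G_\tau>0$ below $\nu$. Otherwise $v$ crosses each level in $(v(x),\nu-\eps)$ at least twice on its way round the torus. Its steps are $O(\ell^{-1})$, and $K\geq0$ is uniformly continuous. Hence
\[
N\Sigma\geq\sum_yK(v(y))\,|\nabla v(y)|\geq2\int_{\min\{v(x),\nu-\eps\}}^{\nu-\eps}K(z)\dd z-o(1),
\]
which proves (\ref{hole}).

By Lemma~\ref{L:dir}(i) and Cauchy--Schwarz, $m[v(x)]\leq m[\xi(x)]+C\sqrt{\ell\D}$. So for large $t$,
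\[
CN^{-1}m[v(x)]\leq\gamma\,m[\xi(x)]+\eps\D+C'\ell N^{-2}=m[V]+\eps\D+o(N^{-1}).
\]
Together with (\ref{main}) and (\ref{hole}), this gives (\ref{static}).
\qed

\subsection{Proof of the upper bound}

It remains to pass from the torus to an arbitrary path in $\Z$. A path that is widely spread out is handled by the following comparison inequality~\cite{L92,GHM07}. If $V(s,x)\geq0$ is deterministic and $\sum_x\int_0^tV(s,x)\dd s<\infty$, then $\E[\exp\{-\sum_x\int_0^tV(s,x)\xi(s,x)\dd s\}]$ does not decrease when $\xi$ is replaced by independent walks with the same jump rate and initial configuration.
\medskip

\noindent{\bf Proof of Proposition~\ref{P:bound}.} Fix $\delta>0$ and a path $X$. Cut $\Z$ into blocks of length $\lceil t^{0.78}\rceil$. Call a block {\em heavy} if $X$ spends time at least $t^{0.98}$ in it. There are at most $t^{0.02}$ heavy blocks. Let $I$ be the set of times at which $X$ is in one of them, and let $I^c=[0,t]\setminus I$.

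Suppose first that $|I^c|\geq\delta t$. Let $Y$ be a simple random walk with jump rate $2$ and transition kernel $P_s(\cdot)$, and put $T:=\int_{I^c}1_{\{Y(s)=X(s)\}}\dd s$. By the comparison inequality, for $0<\lambda\leq\gamma$,
\[
S_t^\gamma(X)\leq\prod_y\big(1-\nu\E^Y_y[1-e^{-\lambda T}]\big)\leq\exp\Big\{-\nu\sum_y\E^Y_y\big[\lambda T-\tfrac12\lambda^2T^2\big]\Big\}.
\]
Here $\sum_y\E^Y_y[T]=|I^c|$, and
\[
\sum_y\E^Y_y[T^2]=\int_{I^c}\int_{I^c}P_{|s-s'|}\big(X(s)-X(s')\big)\dd s'\dd s\leq Ct^{0.49}|I^c|.
\]
To see the last bound, fix $s$. The times $s'\in I^c$ at which $X(s')$ lies in the block of $X(s)$ or in a neighbouring one have measure at most $3t^{0.98}$, and for these we use $P_{|s-s'|}\leq C|s-s'|^{-1/2}$. For all other $s'$, the kernel is at most $e^{-ct^{0.56}}$. Choosing $\lambda=ct^{-0.49}$ with $c$ small, we get $S_t^\gamma(X)\leq e^{-c'\delta t^{0.51}}$. This is negligible on the scale $N$.

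Now suppose that $|I^c|<\delta t$. The heavy blocks and their neighbours form disjoint intervals of total length less than $n$. Place these intervals side by side on $\Z/n\Z$. Couple the processes on $\Z$ and on the torus so that they have the same initial values and the same clocks inside each interval. They then agree on the heavy blocks up to time $t$, unless some label travels from an endpoint of an interval to a heavy block. The expected number of visits of labels to these endpoints is at most $2t^{0.02}(1+2t)$. By the strong Markov property, the coupling therefore fails with probability at most $e^{-ct^{0.56}}$.

Discard the killing at times in $I^c$, and apply Lemma~\ref{L:torus} to the image of $X$ on the torus. Uniformly over the paths under consideration,
\[
S_t^\gamma(X)\leq\exp\Big\{-N\Big(\int_0^1e_\eps(\tau)\dd\tau-\delta\|e_\eps\|_\infty\Big)+o(N)\Big\}+e^{-ct^{0.56}}.
\]
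Let $t\to\infty$, then $\delta\downarrow0$, and finally $\eps\downarrow0$, using (\ref{fatou}).
\qed

Propositions~\ref{P:exist} and~\ref{P:bound} give (\ref{UB}) for $d=1$, which completes the proofs of Theorems~\ref{T:annealed}--\ref{T:PAM}. Together with (\ref{LB}), they also give the variational formula $F(\nu)=\sup_G\Val(G)$.

\end{document}
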